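\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FD}{\mathsf{FD}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Occ}{\textnormal{\textsc{Occurrences}}}
\newcommand{\Couple}{\textnormal{\textsc{Couple}}}

\title{An \(n^{\eps}\)-Approximation of the Continuous Fr\'echet Distance\\ in \(O(n\log n)\) Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed \(\eps>0\), we compute an \(O(n^{\eps})\)-approximate Fr\'echet correspondence between two arbitrary \(n\)-vertex polygonal chains in \(\R^d\) in \(O(n\log n)\) expected time.
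The best ratio previously known within this time was \(O(n)\), due to Colombe and Fox.
If the coordinates are polynomially bounded integers, our expected running time is \(O(n)\), which is optimal.
We may also let \(\eps\) tend to zero.
This gives the subpolynomial ratio \(n^{O(\log\log\log n/\log\log n)}\) in \(O(n\log n\log\log\log n)\) expected time.
The main step encodes both chains so that, outside a polynomially small fraction of their positions, they can be compared by testing strings for equality.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The Fr\'echet distance compares two curves while respecting the order of their points.
Let \(P,Q:[1,n]\to\R^d\) be \emph{polygonal chains}, so that each is affine between consecutive integer parameters, its \emph{vertices}.
The dimension \(d\) is fixed, and we repeat vertices if necessary to give both chains the same size.
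A \emph{Fr\'echet correspondence} is a pair of continuous non-decreasing surjections \(f,g:[0,1]\to[1,n]\).
It \emph{matches} \(f(r)\) with \(g(r)\) for each \(r\), and its \emph{cost} is the largest distance between \(P(f(r))\) and \(Q(g(r))\).
The \emph{(continuous) Fr\'echet distance} \(\FD(P,Q)\) is the least cost of a correspondence.

Alt and Godau~\cite{AG} compute this distance in \(O(n^2\log n)\) time.
Under the Orthogonal Vectors Hypothesis, no strongly subquadratic algorithm computes it exactly~\cite{B} or within a factor less than \(3\)~\cite{BOS}.
Restricted inputs are easier.
For example, \(c\)-packed chains admit \((1+\eps)\)-approximations in near-linear~\cite{DHW} and even linear time~\cite{BDHR}.

For arbitrary inputs, the first approximation algorithms traded a polynomial ratio for a polynomial saving in time.
Bringmann and Mulzer~\cite{BM} gave such a tradeoff for the discrete Fr\'echet distance, and they showed that a linear time greedy algorithm has ratio \(2^{\Theta(n)}\).
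Chan and Rahmati~\cite{CR} improved the discrete tradeoff to ratio \(O(\alpha)\) in \(O(n\log n+n^2/\alpha^2)\) time.
For the continuous distance, Colombe and Fox~\cite{CF} obtained ratio \(O(\alpha)\) in \(O((n^3/\alpha^2)\log n)\) time for \(\alpha\in[\sqrt n,n]\).
Van der Horst, van Kreveld, Ophelders, and Speckmann~\cite{HKOS,HKOS2} reduced this to \(O((n^2/\alpha)\log n)\) for all \(\alpha\in[1,n]\).
On the line, ratio \(n^{1/3}\) is possible in \(n\log^{O(1)}n\) time~\cite{HO24}.

More recent work concerns constant ratios.
Cheng, Huang, and Zhang~\cite{CHZ} found a strongly subquadratic \((7+\eps)\)-approximation.
Liu and Wang~\cite{LW} lowered the ratio to \(5+\eps\), and van der Horst and Ophelders~\cite{HO} lowered it to \(3+\eps\) with running time \(\tilde O(n^{5/3})\).
Katz~\cite{K} brought the exponent arbitrarily close to \(3/2\) for the discrete distance, with larger constant ratios.
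Huang, Wang, and Zhang~\cite{HWZ} achieved time \(O(n^{1+\eps})\) for every fixed \(\eps>0\), with ratio \(\exp(\exp(O(\eps^{-1}\log(2/\eps))))\).

These advances leave the fast end of the tradeoff where it was.
The last ratio exceeds \(n\) long before \(n^{\eps}\) becomes polylogarithmic.
For \(d\ge2\), we know of no earlier algorithm with ratio \(o(n)\) and running time \(O(n\log n)\), or with ratio \(n^{1-\Omega(1)}\) and running time \(n\log^{O(1)}n\).
Colombe and Fox identified one obstacle.
The discrete algorithm of Chan and Rahmati skips long stretches by constant time equality tests, and no counterpart of those tests was available for subcurves.

\subsection*{Our results}

We show that for every fixed \(\eps>0\), a correspondence of cost \(O(n^\eps)\cdot\FD(P,Q)\) can be found in \(O(n\log n)\) expected time.
In particular, the time that Colombe and Fox need for \(\alpha=n\) suffices for their entire range of \(\alpha\), and for every smaller fixed power of \(n\).
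For polynomially bounded integer coordinates the expected time is \(O(n)\).
This is optimal, since any approximation algorithm must recognize distance zero.
Theorem~\ref{thm:main} also allows \(\eps\) to decrease with \(n\).
Randomness affects only the running time.

Our decision procedure has three steps.
First, we define a \emph{strength} function along each chain.
Points matched by a cheap correspondence have nearly equal strength, and an arc that never reaches full strength is nearly straight.
We may therefore ignore the positions of points of low strength.
This disposes of long edges.

Second, we clip the strength to a narrow random band and round positions using a random grid.
Each chain becomes a walk in an auxiliary metric space.
For the most part, this walk runs along whole spokes of a star, and such stretches can be compared as strings.
The remaining positions, called \emph{portals}, number only \(n^{1-\Omega(\eps)}\).
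The combination of a shifted grid with string equality comes from Chan and Rahmati~\cite{CR}.
Making troublesome reversals rare is also an ingredient of the one-dimensional algorithm in~\cite{HO24}.

Third, we compare the two walks in time slightly superlinear in the number of portals, and hence sublinear in \(n\).
Here we adapt known ideas.
We replace subcurves by nearby subcurves as in~\cite{CHZ}, find the replacements by a monotone scan as in~\cite{HO,HWZ,K}, and alternate between queries and table construction as in~\cite{HWZ}.
Those algorithms cannot be used as black boxes, because the walks remain long.
We show that every subproblem can be cut at portals and that its cost can be charged to portals alone.

Section~\ref{sec:preliminaries} collects basic facts.
Section~\ref{sec:decision} gives the decision procedure, and Section~\ref{sec:approximation} derives the approximation algorithm.
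Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}
\label{sec:preliminaries}

We use the real RAM with the floor function, random sampling, and hashing of grid cells in constant expected time, as is usual for grid algorithms (see~\cite{HR}).
Distances in \(\R^d\) are measured in the \(\ell_\infty\) norm, which changes approximation ratios by at most a factor \(\sqrt d\).
We write \(D\) for the diameter of \(P\cup Q\) and \(P_i\) for the \(i\)th coordinate of \(P\).
Logarithms have base \(2\).

\paragraph*{Nearly straight arcs}
An \emph{arc} \(\gamma\) is the restriction of a chain to a closed interval.
Its \emph{chord} is the segment from its first point to its last, and its \emph{deviation} \(\dev(\gamma)\) is its Fr\'echet distance from the chord.
The deviation depends continuously on the interval and is at most \(\diam(\gamma)\).
An arc within Fr\'echet distance \(\tau\) of any segment has deviation at most \(2\tau\).
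Thus subarcs of \(\gamma\) have deviation at most \(2\dev(\gamma)\).
We can match \(\gamma\) with its chord at cost \(O(\dev(\gamma))\) in linear time, by projecting onto the chord and taking the running maximum.

\begin{lemma}
\label{lem:growth}
Let \(\gamma\) have diameter at most \(5\ell/4\).
If its subarcs of diameter at most \(\ell\) have deviation at most \(\tau\), then \(\dev(\gamma)=O(\tau)\).
\end{lemma}
\begin{proof}
We may assume that \(\diam(\gamma)>\ell\) and that \(\tau/\ell\) is below a small constant.
Let the longest prefix of diameter \(\ell\) run from \(p\) to \(q\), so \(\|q-p\|\ge\ell-2\tau\).
It has a point \(c\) within \(\tau\) of \((p+q)/2\).
Let the longest subarc that starts at \(c\) and has diameter at most \(\ell\) end at \(r\).
This subarc contains \(q\), so \(q-c\) is within \(\tau\) of \(\mu(r-c)\) for some \(\mu\in[0,1]\).
As \(\|q-c\|\ge\ell/2-2\tau\), we have \(\mu\ge1/3\).
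Hence both \(c-p\) and \(r-c\) are within \(O(\tau)\) of positive multiples of \(q-p\).
The chain \(p,c,r\) therefore has deviation \(O(\tau)\), and \(\|r-p\|\ge\ell/2+\|r-c\|-O(\tau)\).
If \(\gamma\) continued past \(r\), then \(\|r-c\|\ge\ell-2\tau\) and \(\|r-p\|>5\ell/4\), a contradiction.
So \(\gamma\) ends at \(r\), and it is within Fr\'echet distance \(\tau\) of the chain \(p,c,r\).
\end{proof}

\paragraph*{Sequences and couplings}
A \emph{coupling} of two finite sequences in a metric space is a list of pairs of positions.
It starts with the two first positions, ends with the two last, and advances one or both positions by one at each step.
Its cost is the largest distance between coupled points.
Two sequences are \emph{within \(r\)} of each other if they have a coupling of cost at most \(r\).
This notion, the discrete Fr\'echet distance, satisfies the triangle inequality.
We write \(S[a,b]\) for the substring of \(S\) from position \(a\) to position \(b\).
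The next observation goes back to Alt and Godau~\cite{AG}.

\begin{lemma}
\label{lem:crossing}
If \(u\) is within \(r\) of each of \(S[a,b_1]\), \(S[a,b_2]\), and \(S[a',b]\), where \(b_1\le b\le b_2\), then \(a\le b\) and \(u\) is within \(r\) of \(S[a,b]\).
\end{lemma}
\begin{proof}
Two couplings cannot exchange their order along \(S\) without sharing a pair.
So the third coupling shares a pair with the first if \(a'\le a\), and with the second otherwise.
Switch to the third coupling at that pair.
\end{proof}

\section{Approximate Decision Procedure}
\label{sec:decision}

Fix \(\delta>0\) and an integer \(k\) with \(16\le k\le\log\log n/(2\log\log\log n)\).
We will either find a correspondence of cost \(n^{O(1/k)}\delta\) or conclude that \(\FD(P,Q)>\delta\).
We may assume that the first vertices of the two chains are within distance \(\delta\), and likewise the last vertices.
Set
\[
A=2^{8(k+1)^k},\qquad K=2^{11}A^k,\qquad T=\lceil n^{8/k}\rceil .
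\]
Since \((k+1)^k\le\sqrt{\log n}\), for every constant \(C\) and all sufficiently large \(n\) we have
\begin{equation}
\label{eq:small}
(K\log n)^{Ck^2}\le n^{1/k}.
\end{equation}
We treat two cases together.
In the \emph{general case}, let \(M=n\log n\) and \(\Lambda=208\).
In the \emph{bounded case}, we assume \(D/\delta\le n^{O(1)}\) and let \(M=nk\log k\) and \(\Lambda=T^{c_0}\), for a sufficiently large absolute constant \(c_0\).
In both cases the expected running time will be \(O(M)\).
We use the lengths
\[
\Delta=2\Lambda\delta,\qquad w=T\Delta,\qquad H=\Lambda w,\qquad G=TH=n^{O(1/k)}\delta .
\]

\subsection{Detecting bends}
\label{sec:bends}

The following two lemmas state what we need from the strength functions.

\begin{lemma}
\label{lem:strength}
There are continuous piecewise linear \emph{strength} functions \(s_P,s_Q:[1,n]\to[0,T]\) with \(O(M)\) pieces, and sets \(X_P,X_Q\) of \(O(M)\) parameters that include all vertices, with these properties.
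\begin{enumerate}
\item[(i)] If a correspondence of cost at most \(\delta\) matches \(x\) with \(y\), then \(|s_P(x)-s_Q(y)|\le1\).
\item[(ii)] An arc whose interior has strength less than \(T\) throughout has deviation at most \(H\).
\item[(iii)] An arc between consecutive members of \(X_P\) or \(X_Q\) has diameter at most \(H\), unless its strength is identically zero.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:clip}
Choose \(t_0\) uniformly from \(\{0,\dots,T-K\}\).
The set \(X_P\), in sorted order, and the \emph{clipped strength} \(\sigma_P=\min\{K,\max\{0,s_P-t_0\}\}\) can be computed in \(O(M)\) expected time.
The same holds for \(Q\).
\end{lemma}

For each coordinate \(i\) we choose a set of \emph{ticks} \(b\in3w\Z\), shared by the two chains.
Each tick has an interval \([b^-,b^+]\) containing it.

In the general case, the ticks are the multiples of \(3w\) within distance \(6w\) of the \(i\)th coordinate of a vertex of \(P\) or \(Q\).
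We store them in a balanced search tree.
We let \(b^-\) and \(b^+\) be the nearest ancestors of \(b\) to its left and right, or \(-\infty\) and \(+\infty\) when these are missing.

In the bounded case, every multiple of \(3w\) is a tick.
Let \(\lambda_j=3wT^j\), and choose \(J=O(k)\) with \(\lambda_J\ge D\).
We let \(b^\pm=b\pm4\lambda_j\), where \(j\le J\) is largest such that \(b\) is a multiple of \(\lambda_j\).

A real number lies in \(O(1)\) of the widened intervals \([b^--5w,b^++5w]\) for each depth of the tree, or for each \(j\).
We can list the corresponding ticks in sorted order in \(O(M/n)\) time.

Call an arc of \(P\) \emph{\(\eta\)-flat} in coordinate \(i\) if two conditions hold.
First, \(P_i\) never falls more than \(\eta\) below an earlier value on the arc, or else it never rises more than \(\eta\) above one.
Second, for each \(i'\ne i\) there is an affine function \(f\), with slope at most \(\Lambda\) in absolute value, such that \(|P_{i'}-f(P_i)|\le\eta\) on the arc.
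Flatness can be tested in linear time by one scan and \(d-1\) linear programs in two variables~\cite{M}.

A \emph{visit} to a tick \(b\) of coordinate \(i\) is a maximal arc on which \(|P_i-b|\le w\).
For \(t\in\{0,\dots,T\}\), we extend the visit in two ways.
Let \(E_t\) be its maximal extension on which \(|P_i-b|\le w+t\Delta\).
Let \(F_t\) be its maximal extension on which
\[
b^--5w+t\Delta\le P_i\le b^++5w-t\Delta .
\]
The visit \emph{passes test \(t\)} if
\[
\text{(a)}\quad \diam(E_t)\le H-t\Delta
\qquad\text{and}\qquad
\text{(b)}\quad F_t\text{ is not \((w+t\Delta)\)-flat in coordinate \(i\).}
\]
Each condition becomes harder to satisfy as \(t\) grows.
The \emph{value} \(v\) of the visit is the largest \(t\ge1\) whose test it passes, or \(0\) if there is none.
We let \(s_P(x)\) be the maximum of
\[
\min\bigl\{v,\ (w-|P_i(x)-b|)/\Delta\bigr\}
\]
over the at most \(d\) visits containing \(x\), or \(0\) if there are none.
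A visit is a \emph{candidate} if its arc \(F_0\) contains a vertex.
The set \(X_P\) consists of the vertices and the ends of all candidates.
The definitions for \(Q\) are the same.

\begin{proof}[Proof of Lemma~\ref{lem:strength}]
If a visit is not a candidate, then \(F_0\) is a segment crossing the whole widened interval.
Condition (a) then bounds its slopes by \(H/(2w)\le\Lambda\), so (b) fails.
Hence only candidates have positive value.
An edge meets at most one visit per tick.
If it meets a candidate, then one of its ends lies in that tick's widened interval.
So there are \(O(M)\) incidences between edges and candidates, and the size bounds follow.
An arc as in (iii) with nonzero strength lies in a visit of positive value, so (iii) follows from (a).

For (i), suppose \(s_P(x)>1\) is attained by a visit of value \(t\) to a tick \(b\).
Replacing \(P_i(x)\) by \(Q_i(y)\) lowers \((w-|P_i(x)-b|)/\Delta\) by at most \(1\).
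Thus \(y\) lies in a visit of \(Q\) to \(b\), and it suffices to show that this visit passes test \(t-1\).
We mark its extensions with primes.
The arc \(E'_{t-1}\) is matched into \(E_t\), so its diameter is at most \(H-t\Delta+2\delta\le H-(t-1)\Delta\).
The arc \(F_t\) is matched into \(F'_{t-1}\).
If \(F'_{t-1}\) were \((w+(t-1)\Delta)\)-flat, then \(F_t\) would be \((w+t\Delta)\)-flat, because \((\Lambda+1)\delta\le\Delta\).
So \(s_Q(y)\ge s_P(x)-1\), and (i) follows by symmetry.

For (ii), we first prove a claim.
Let \(\gamma\) be an arc with strength less than \(T\) everywhere and \(\dev(\gamma)\le H/16\).
Let \(i\) be a coordinate whose range \([x^-,x^+]\) on \(\gamma\) has length \(L=\diam(\gamma)\).
Suppose that some tick \(b\in(x^-+2w,x^+-2w)\) satisfies \([x^-,x^+]\subseteq[b^--4w,b^++4w]\).
We claim that \(\dev(\gamma)\le12w\).

Between a lowest and a highest point in coordinate \(i\), the arc has a point with coordinate \(b\).
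For the visit containing that point, \(E_T\subseteq\gamma\subseteq F_T\).
Write \(\tau=\dev(\gamma)\).
If \(L\le8\tau\), then \(\diam(E_T)\le8\tau\).
Otherwise the chord of \(\gamma\) has extent at least \(L/2\) in coordinate \(i\), so its slopes are at most \(2\), and \(\diam(E_T)\le2(4w+2\tau)+2\tau\).
Either way \(\diam(E_T)\le H-w\), so (a) holds for \(t=T\).
The strength is less than \(T\), so (b) fails, and \(\gamma\) is \(2w\)-flat.
The affine functions that witness flatness describe a line with slopes at most \((L+4w)/L\le2\).
Follow this line according to the running maximum, or minimum, of coordinate \(i\).
This matches \(\gamma\) with a segment at cost at most \(6w\), proving the claim.

By continuity, it suffices to prove (ii) for an arc \(\Gamma\) whose strength is less than \(T\) at its ends as well.
In the general case, suppose \(\dev(\Gamma)>12w\), and take a subarc \(\gamma\) with deviation in \((12w,13w]\).
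It contains a vertex and has diameter more than \(12w\), so \((x^-+2w,x^+-2w)\) contains a tick.
The tick in this interval closest to the root has \(b^-\le x^-+2w\) and \(b^+\ge x^+-2w\).
As \(13w=H/16\), the claim gives a contradiction.

In the bounded case, we show by induction on \(j\le J\) that subarcs of \(\Gamma\) of diameter at most \(4\lambda_j\) have deviation at most \(H/16\).
This is clear for \(j=0\).
Suppose it holds for \(j\), and assume \(\diam(\Gamma)>4\lambda_j\), since otherwise we are done.
The claim applies to each subarc of diameter exactly \(4\lambda_j\), with \(b\) a multiple of \(\lambda_j\).
Every smaller subarc extends to such a subarc, and so has deviation at most \(24w\).
Applying Lemma~\ref{lem:growth} \(O(\log T)\) times, we find that subarcs of diameter at most \(4\lambda_{j+1}\) have deviation \(T^{O(1)}w\).
This is at most \(H/16\) by the choice of \(c_0\).
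The case \(j=J\) gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clip}]
We list the ticks whose widened intervals contain each vertex, and merge these lists along each edge.
This yields the candidates in order, along with their arcs \(F_0\), in \(O(M)\) time.
The distinct arcs \(F_0\) have total size \(O(M)\), summed over all ticks.
For a fixed tick and a fixed \(t\), the arcs \(E_t\) are equal or disjoint, and so are the arcs \(F_t\).
All lie inside the arcs \(F_0\).
We can therefore evaluate (a) and (b) for all candidates and one \(t\) in \(O(M)\) time.
We do so for \(t=t_0+1\) and \(t=t_0+K\).

When a condition holds for the first of these values but not the second, we evaluate it for all values in between.
For a given candidate and condition, this happens with probability \(O(K/T)\).
One evaluation of (a) takes \(O(\log^2n)\) time by binary search, using a balanced tree of bounding boxes built over the chain in \(O(n)\) time.
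For a given tick, condition (b) depends only on \(F_T\), so we evaluate it once for each such arc.
While extending \(F_T\) to \(F_t\), we may stop if we meet a further visit to the same tick.
Indeed, the arc then moves at least \(3w\) in both directions and is not flat.
With this rule, the stretches scanned for all the arcs \(F_T\) lie in fixed stretches of total size \(O(M)\).
The extra evaluations thus take \(O(MK^2\log^2n/T)=O(M)\) expected time.

We now know every value clipped to \([t_0,t_0+K]\), and one sweep gives \(\sigma_P\).
\end{proof}

\subsection{Encoding chains as walks}
\label{sec:walks}

The \emph{cone} consists of the pairs \((\sigma,y)\in[0,K]\times\R^d\), with distance
\[
\rho\bigl((\sigma,y),(\sigma',y')\bigr)=\max\bigl\{|\sigma-\sigma'|,\ \min\{\|y-y'\|,\ \sigma+\sigma'\}\bigr\}.
\]
We call \(\sigma\) the \emph{height}, and we identify all points of height \(0\) with one point, the \emph{apex}.
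To check the triangle inequality, take points with heights \(\sigma,\sigma',\sigma''\) and consecutive distances \(\rho_1,\rho_2\).
If \(\rho_1\ge\sigma+\sigma'\) or \(\rho_2\ge\sigma'+\sigma''\), then \(\rho_1+\rho_2\ge\sigma+\sigma''\), which bounds the third distance.
Otherwise \(\rho_1\) and \(\rho_2\) bound the differences in both components.

The \emph{hubs} are the apex and the points \((K,y)\) with \(y\in K\Z^d\).
For such a \(y\), the sequence \((0,y),(1,y),\dots,(K,y)\) is a \emph{spoke}.
Distinct hubs are at distance at least \(K\).
A spoke is at distance at least \(K\) from every hub other than its two ends.
A \emph{plain} sequence starts at a hub and traverses zero or more whole spokes, each in either direction.
It is determined by its list of hubs.

Let \(\psi:\R\to\R\) be a continuous staircase with \(\psi(x+G)=\psi(x)+K\).
In each period it rises with slope \(1/H\) over an interval of length \(KH\), and it is otherwise constant at a multiple of \(K\).
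We shift its argument by a uniformly random amount in \([0,G)\), independent of \(t_0\), and apply it to each coordinate.
For a fixed point \(p\), the probability that \(\psi(p)\notin K\Z^d\) is at most \(dK/T\).

The \emph{knots} of \(P\) are the members of \(X_P\) and the breakpoints of \(\sigma_P\).
We build a sequence \(\hat P\) as follows.
List the points \((\lfloor\sigma_P(x)\rfloor,\psi(P(x)))\) for the knots \(x\) in order, and add the apex at both ends.
Between consecutive points, insert a \emph{ramp} through all intermediate integer heights, using the second component of the higher point.
Finally, add the sentinel \((1,0)\) at both ends.
Each point of \(\hat P\) has a \emph{location} on \(P\).
A ramp point takes the knot of its higher end, and the added apexes and sentinels take \(1\) or \(n\).
We build \(\hat Q\) in the same way, and let \(S\) be the concatenation of \(\hat P\) and \(\hat Q\).
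By Lemma~\ref{lem:strength}(iii), consecutive points of \(S\) are at distance at most \(1\).

A ramp that joins two distinct hubs traverses a spoke.
We call it \emph{standard} and store it in constant space.
A \emph{portal} is a position of \(S\) that is neither a hub nor inside a standard ramp.
The ends of \(\hat P\) and \(\hat Q\) are portals.
A maximal hub-free run of \(S\) either consists of portals or is the interior of a standard ramp.
Let \(N\) be the number of portals.

\begin{lemma}
\label{lem:walks}
In \(O(M)\) expected time we can construct \(S\) with \(N=O(K^2M/T)\).
If \(\FD(P,Q)\le\delta\), then \(\hat P\) and \(\hat Q\) are within \(4\) of each other.
Conversely, consider a coupling of \(\hat P\) and \(\hat Q\) of cost at most \(K/2\).
Given its pairs that involve a point of height \(K\), we can compute a correspondence of cost \(O(G)\) between \(P\) and \(Q\) in \(O(M)\) time.
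\end{lemma}
\begin{proof}
A knot with \(0<\sigma_P<K\) is a member of \(X_P\) or a breakpoint of \(s_P\).
These \(O(M)\) parameters do not depend on \(t_0\), and each has strength in \((t_0,t_0+K)\) with probability \(O(K/T)\).
Given \(t_0\), each knot of height \(K\) fails to give a hub with probability \(O(K/T)\).
Each knot that does not give a hub accounts for \(O(K)\) portals, and the only other portals are the four sentinels.
So \(N\) has expectation \(O(K^2M/T)\).
We repeat the random choices until \(N\) is at most twice this bound.

Next, assign each knot to its own point of \(\hat P\).
Assign each other parameter \(x\) to the first point of height \(\lfloor\sigma_P(x)\rfloor\) on the stretch of \(\hat P\) joining its neighboring knots.
The assignment is monotone, and it covers \(\hat P\) from the first knot to the last.
By Lemma~\ref{lem:strength}(iii), the assigned point is within distance \(1\) of \((\sigma_P(x),\psi(P(x)))\).
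By Lemma~\ref{lem:strength}(i), a correspondence of cost at most \(\delta\) therefore induces a coupling of cost at most \(3\) between these parts of \(\hat P\) and \(\hat Q\).
The added ends can be coupled height by height at cost at most \(1\).

For the converse, consider one of the given pairs.
Its heights are both at least \(K/2\), so its second components differ by at most \(K/2\).
Its two locations are therefore within distance \(G\) in \(\R^d\).
Cut \(P\) and \(Q\) at the locations of these \(O(M)\) pairs.
No resulting arc has a knot of height \(K\) in its interior.
Since the clipped strength is linear between knots, either the arc joins consecutive knots of height \(K\), or its interior has strength less than \(t_0+K\le T\).
By Lemma~\ref{lem:strength}, its deviation is at most \(H\) in both cases.
We match corresponding arcs through their chords, at cost \(O(H)+G\).
\end{proof}

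We also compute the \emph{itinerary} \(Z\) of \(S\).
Scan \(S\), and whenever a point is within \(K/3\) of a hub other than the last one recorded, append that hub to \(Z\).
Let \(\iota(a)\) be the length of \(Z\) just after position \(a\) is scanned.
A standard ramp is scanned in constant time, so this takes \(O(M)\) time.
We rename the hubs by hashing and build a suffix array with range minima for \(Z\)~\cite{KSB,BF}.
After \(O(M)\) expected time, we can test substrings of \(Z\) for equality in constant time.

\begin{lemma}
\label{lem:itinerary}
If \(S[a,b]\) is within \(K/10\) of a plain sequence \(g\), then \(Z[\iota(a),\iota(b)]\) is the hub list of \(g\).
\end{lemma}
\begin{proof}
Each occurrence of a hub in \(g\) is coupled with a point within \(K/3\) of that hub.
Conversely, a point within \(K/3\) of a hub \(h\) is coupled only with points of \(g\) at distance less than \(K/2\) from \(h\).
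Such points lie on the half-spokes next to an occurrence of \(h\) in \(g\).
The scan thus meets exactly the hubs of \(g\), in order.
\end{proof}

\subsection{Cutting walks at portals}
\label{sec:cuts}

From now on a \emph{threshold} is a power of two \(\theta\) with \(1\le\theta\le K/100\).
A \emph{\(\theta\)-stop} is a position of \(S\) within distance \(\theta\) of a hub.
A \emph{\(\theta\)-passage} is the substring from one stop to the next, and its other positions are \emph{inner}.
A passage is \emph{regular} if it is within \(3\theta\) of a single hub or of a single traversal of a spoke.
That hub or traversal necessarily begins and ends at the hubs of the two stops.
Hence a run of regular passages is within \(3\theta\) of a plain sequence.
A passage without inner positions is regular.

\begin{lemma}
\label{lem:regular}
Suppose \(S[a,b]\) is within \(\theta\) of a single point, or of a substring of a plain sequence.
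Then every \(\theta\)-passage contained in \(S[a,b]\) is regular.
\end{lemma}
\begin{proof}
In the first case the passage stays within \(3\theta\) of the hub of its first stop.
In the second, restrict the coupling to start with the last pair involving the first stop and to end with the first pair involving the second stop.
The passage is then coupled with a substring \(g\) whose interior points are coupled only with inner positions.
These interior points are not hubs, so \(g\) runs monotonically along one spoke.
Each end of \(g\) is within \(2\theta\) of a hub, which must be an end of that spoke.
So \(g\) is within \(2\theta\) of a hub or of a traversal of the spoke.
\end{proof}

The inner positions of a passage lie in one hub-free run.
They are therefore all portals or all inside a standard ramp, and in the latter case the passage is regular.
In each passage whose inner positions are portals, we place \emph{pins}.
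Pin the first inner position.
Then repeatedly pin the next inner position at distance more than \(6\theta\) from the latest pin.
Finally, pin the last inner position.
The pins of irregular passages are the \emph{\(\theta\)-checkpoints}.
A regular passage has at most \(K+2\) pins, because its pins other than the last are coupled with distinct points of a spoke.

For one threshold, we classify these passages by dynamic programming and store their pins and checkpoints in sorted arrays, in \(O(KN)\) time.
We do this for all \(O(\log K)\) thresholds.

A \emph{pattern} is a substring of \(S\) whose ends are portals.
A \(\theta\)-passage is \emph{active} for a pattern \(u\) if it is irregular or if an end of \(u\) is one of its inner positions.
The \emph{\(\theta\)-cuts} of \(u\) are its two ends and the pins of active passages that lie in \(u\).
The substring between consecutive cuts, including both, is a \emph{\(\theta\)-piece}.
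A pattern with one position counts as one piece.
The substring between any two cuts of \(u\) is again a pattern, and its cuts are those of \(u\) that it contains.

\begin{lemma}
\label{lem:portal}
Consider a coupling of cost at most \(\theta\) between patterns \(u\) and \(z\).
If a position \(x\) of \(u\) is an inner position of an active \(\theta\)-passage, then it is coupled only with portals.
In particular, every \(\theta\)-cut of \(u\) is coupled with a portal.
\end{lemma}
\begin{proof}
Suppose \(x\) is coupled with a position \(y\) that is not a portal.
Since \(x\) is not a stop, \(y\) is not a hub, so it lies inside a standard ramp.
The ends of \(z\) are portals, so \(z\) contains this ramp together with its two hubs.
These hubs are coupled with stops \(x^-<x<x^+\) of \(u\).
The passage of \(x\) lies in \(S[x^-,x^+]\), so no end of \(u\) is an inner position of it.
It is regular by Lemma~\ref{lem:regular}.
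Thus it is not active, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:pieces}
Every \(\theta\)-piece is of one of two kinds.
A \emph{local} piece consists of inner positions of one passage and is within \(7\theta\) of a single point.
A \emph{string} piece is within \(3\theta\) of a plain sequence.
\end{lemma}
\begin{proof}
If both ends are inner positions of one passage, then the piece stays within \(6\theta+1\) of the last pin at or before its start.
Suppose otherwise.
The first and last inner positions of active passages are pinned, so each end of the piece is a stop or is adjacent to a stop inside the piece.
The passages between these stops contain no checkpoints and are regular.
An end that is not a stop is within \(\theta+1\le3\theta\) of the adjacent stop's hub, and we couple it with that hub.
\end{proof}

A single piece can be coupled with arbitrarily many portals.
The next lemma shows that few of them are checkpoints for a larger threshold.

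\begin{lemma}
\label{lem:count}
Let \(u\) have at most \(\ell\) \(\theta\)-pieces, and let a substring \(z\) of \(S\) be within \(r\ge\theta\) of \(u\).
For every threshold \(\theta'\ge8r\), the substring \(z\) contains at most \(2K\ell\) \(\theta'\)-checkpoints.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pieces}, \(z\) is covered by at most \(\ell\) substrings, each within \(r+7\theta\le\theta'\) of a point or a plain sequence.
Fix one of them.
By Lemma~\ref{lem:regular}, its checkpoints belong to the at most two passages that it overlaps without containing.
In either passage, the inner positions in the overlap are coupled with a single point or with a hub-free part of a spoke, and so with at most \(K-1\) points.
Consecutive pins, except possibly the last two, are more than \(6\theta'\) apart and cannot share a partner.
Each of the two passages thus contributes at most \(K\) checkpoints.
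\end{proof}

\subsection{Occurrence subroutines}
\label{sec:occurrences}

An \emph{\(r\)-occurrence} of a pattern \(u\) is a pair of portals \((a,b)\) such that \(u\) is within \(r\) of \(S[a,b]\).
Let \(V\) be a range of consecutive portals, and let \(|V|\) be their number.
A \emph{summary} on \(V\) consists of a set \(Y\subseteq V\) and a possibly empty interval \(I(a)\) for each \(a\in V\).
It represents the pairs \((a,b)\) with \(b\in I(a)\cap Y\).
The \emph{hull} of a set of pairs is the summary in which \(Y\) is the set of all second entries and \(I(a)\) is the smallest interval containing the partners of \(a\).
By Lemma~\ref{lem:crossing}, the hull of a set of \(r\)-occurrences of \(u\) contains only \(r\)-occurrences of \(u\).

We can compute the hull of the union or of the relational composition of two summaries in \(O(|V|\log n)\) time.
First shrink every interval until its ends lie in the corresponding set \(Y\).
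For a union, we then take minima and maxima.
For a composition, the new ends of \(I(a)\) are a range minimum and a range maximum over the usable middle portals in the old \(I(a)\).
In both cases, sweeps over unions of intervals give the new set \(Y\).
A stored summary can be restricted to a subrange in time linear in the size of the subrange.

Let \(R=\lceil N^{1/k^2}\rceil\).
For \(j\ge1\), let \(j^\circ\) be the largest multiple of \(k\) less than \(j\).
Define
\[
A_0=16,\qquad A_j=16\,A_{j-1}\,A_{j^\circ}\qquad(1\le j\le k^2).
\]
The numbers \(a_j=4+\log A_j\) satisfy \(a_j=a_{j-1}+a_{j^\circ}\).
Hence \(a_{ik}=8(k+1)^i\), and every \(A_j\) is at most \(A\).

Procedure \(\Occ_j(u,V,\theta)\) takes a threshold \(\theta\) with \(A_j\theta\le K/100\), a pattern \(u\) with at most \(R^j\) \(\theta\)-pieces, and a range \(V\).
It keeps some intermediate results in a table shared by all calls.
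Its guarantees are as follows.

\begin{lemma}
\label{lem:occ-correct}
\(\Occ_j(u,V,\theta)\) returns a summary on \(V\) that contains every \(\theta\)-occurrence of \(u\) in \(V\) and contains only \(A_j\theta\)-occurrences of \(u\).
\end{lemma}

\begin{lemma}
\label{lem:occ-time}
Apart from filling the table, the call takes \((|V|+R^j)R^{2k}(K\log n)^{O(k^2)}\) time.
Over all calls, filling the table takes \(NR^{3k}(K\log n)^{O(k^2)}\) time.
\end{lemma}

For \(j=0\), the pattern \(u=S[x,x']\) is one piece.
If it is local, let \(p\) be the point given by Lemma~\ref{lem:pieces}.
We return the pairs \(a\le b\) such that every position of \(S[a,b]\) is a portal within \(8\theta\) of \(p\).
If it is a string piece, we return the pairs \(a\le b\) of portals that are \(4\theta\)-stops, have no \(4\theta\)-checkpoint between them, and satisfy
\[
Z[\iota(a),\iota(b)]=Z[\iota(x),\iota(x')].
\]
For each \(a\), the admissible \(b\) are the portals in an interval that are stops.
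We find the interval by binary search and one equality test.

For \(j\ge1\), let \(\theta'=8A_{j-1}\theta\).
Divide \(S\) into segments at every \((2KR^j)\)th \(\theta'\)-checkpoint.
A \emph{window} is the range of portals in two consecutive segments, or in all of \(S\) if there is only one segment.
A \emph{block} is a substring between two \(\theta'\)-checkpoints whose ranks are consecutive multiples of \(R^{j^\circ}\).
It is a pattern with \(R^{j^\circ}\) \(\theta'\)-pieces.
Windows and blocks depend only on \(j\) and \(\theta'\).

Split \(u\) at \(\theta\)-cuts into at most \(R\) patterns \(u_1,u_2,\dots\), each with at most \(R^{j-1}\) pieces.
For each window \(W\) meeting \(V\), let \(W'=W\cap V\) and perform three steps.

\begin{enumerate}
\item
Put a cursor on the first portal of \(W'\), and process the patterns \(u_t\) in order.
Call \(\Occ_{j-1}\) with \(u_t\) and \(\theta\) on the \(1,2,4,\dots\) portals starting at the cursor, truncated to \(W'\), until a pair \((a,b)\) is returned.
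Call \(S[a,b]\) the \emph{donor} of \(u_t\).
If any of these calls returned no pair, move the cursor to the last portal of the largest such range.
If even the entire remainder of \(W'\) yields no pair, abandon the window.

\item
Split each donor at \(\theta'\)-cuts into the whole blocks it contains and \(O(K)\) leftover patterns with at most \(R^{j^\circ}\) pieces each.
This is possible because only \(O(R^{j^\circ}+K)\) of its cuts lie outside those blocks.
For a block \(\beta\), look up \(\Occ_{j^\circ}(\beta,W,\theta')\) in the table, computing it if it is absent, and restrict it to \(W'\).
For a leftover pattern \(\beta\), call \(\Occ_{j^\circ}(\beta,W',\theta')\).

\item
Compose the summaries from step 2 in order, over all donors, taking the hull after each composition.
\end{enumerate}
We return the hull of the union of the results for all windows.

\begin{proof}[Proof of Lemma~\ref{lem:occ-correct}]
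Let \(j=0\).
For a local piece, every \(\theta\)-occurrence is returned by Lemma~\ref{lem:portal}, and every returned pair is a \(15\theta\)-occurrence.
For a string piece, let \(g\) be its plain sequence.
A \(\theta\)-occurrence is within \(4\theta\) of \(g\), so it is returned by Lemmas~\ref{lem:itinerary} and~\ref{lem:regular}.
A returned substring consists of regular \(4\theta\)-passages and is within \(12\theta\) of a plain sequence.
That sequence is \(g\), by Lemma~\ref{lem:itinerary} and the equality test.
So the pair is again a \(15\theta\)-occurrence.

Let \(j\ge1\).
All recursive calls meet the requirement on thresholds, since \(A_{j^\circ}\theta'\le A_j\theta\).
Each donor is within \(A_{j-1}\theta\) of its pattern \(u_t\).
The summaries of its parts contain only \(A_{j^\circ}\theta'\)-occurrences of those parts.
By Lemma~\ref{lem:crossing}, each pair produced by step 3 delimits a substring within \(A_{j^\circ}\theta'\) of the concatenated donors.
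This substring is within \(A_{j^\circ}\theta'+A_{j-1}\theta\le A_j\theta\) of \(u\), and the final hull preserves the bound.

Now take a \(\theta\)-occurrence of \(u\) in \(V\).
By Lemma~\ref{lem:count}, it contains at most \(2KR^j\) \(\theta'\)-checkpoints, so it lies in some \(W'\).
By Lemma~\ref{lem:portal}, it splits into \(\theta\)-occurrences \((b_{t-1},b_t)\) of the patterns \(u_t\).
We claim that the cursor is at or before \(b_{t-1}\) when we start on \(u_t\).
This holds initially.
If it holds for \(t\), then every tested range that reaches \(b_t\) yields a pair.
So a donor is found, and the cursor does not pass \(b_t\).
The claim follows, and the window is not abandoned.

The pair \((b_{t-1},b_t)\) is a \(\theta'\)-occurrence of the donor of \(u_t\), by the triangle inequality.
Applying Lemma~\ref{lem:portal} with \(\theta'\), we split it into \(\theta'\)-occurrences of the donor's parts.
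These appear in the summaries of step 2, so step 3 retains the occurrence of \(u\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:occ-time}]
Write the time, excluding the table, as \(\kappa_j(|V|+R^j)\).
We have \(\kappa_0=O(K\log n)\).
For \(j\ge1\), each portal lies in \(O(1)\) windows, and \(O(1+|V|/R^j)\) windows meet \(V\).
So the quantities \(|W'|+R^j\) sum to \(O(|V|+R^j)\).

Step 1 makes \(O(R\log n)\) calls.
In a successful search, the total size of the tested ranges is at most a constant times one plus the advance of the cursor.
There is at most one unsuccessful search.
All tested ranges therefore have total size \(O(|W'|+R)\).
Step 2 makes \(O(KR)\) calls for leftover patterns.
By Lemma~\ref{lem:count}, each donor has at most \(2KR^{j-1}\) \(\theta'\)-checkpoints, and hence at most \(2KR^{k-1}\) blocks.
So step 3 composes \(O(KR^k)\) summaries.
Altogether,
\[
\kappa_j=O\bigl(\kappa_{j-1}\log n+KR\,\kappa_{j^\circ}+KR^k\log n\bigr).
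\]
Since \(j^\circ/k=\lceil j/k\rceil-1\), induction gives \(\kappa_j\le(CK\log n)^{j+1}R^{k+\lceil j/k\rceil}\) for a constant \(C\).
This proves the first bound.

For the table, fix one of the \(O(k^2\log K)\) choices of \(j\) and \(\theta'\).
An entry concerns a window \(W\) and a block inside it, so \(|W|\ge R^{j^\circ}\).
The entry costs \(O(\kappa_{j^\circ}|W|)\), not counting other entries that it causes to be filled.
Each window contains \(O(KR^k)\) blocks, and the windows have total size \(O(N)\).
The second bound follows.
\end{proof}

\subsection{Recovering a correspondence}
\label{sec:recover}

It remains to turn summaries into a coupling.
Procedure \(\Couple(u,z,\theta)\) takes two patterns and a threshold.
Our decision procedure calls \(\Couple(\hat P,\hat Q,4)\).

Define the \emph{span} of a pattern to be the difference between the ranks of its ends among the portals.
Divide the range of ranks of \(u\) into \(R^k\) equal intervals, and split \(u\) at the first and last \(\theta\)-cut in each interval.
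This gives at most \(2R^k\) parts.
Each is a single \(\theta\)-piece or has span at most \(R^{-k}\) times that of \(u\).
For each part, call \(\Occ_j\) on the portals of \(z\), using the least admissible \(j\).
By a forward sweep and backtracking, choose one pair from each summary so that the pairs join up and lead from the first portal of \(z\) to its last.
If this is impossible, report failure.
Otherwise, each part is within \(r=A\theta\) of the substring \(z'\) chosen for it.
We recurse with threshold \(r\) on every part that is not a single \(\theta\)-piece.

We couple a single piece with \(z'\) directly.
For a local piece, any coupling has cost at most \(r+14\theta\le15r\).
For a string piece with plain sequence \(g\), the substring \(z'\) is within \(4r\) of \(g\).
Its \(4r\)-passages are regular by Lemma~\ref{lem:regular}, and their hubs trace out \(g\) by Lemma~\ref{lem:itinerary}.
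We couple both the piece and \(z'\) with \(g\), mapping standard ramps identically and treating the other passages by dynamic programming.
Composing these couplings gives cost at most \(3\theta+12r\le15r\).
When a traversal of a spoke is a standard ramp on both sides, we record its coupling in constant space.

\begin{lemma}
\label{lem:couple}
If \(\hat P\) and \(\hat Q\) are within \(4\) of each other, then \(\Couple(\hat P,\hat Q,4)\) does not fail.
Whenever it does not fail, it returns a coupling of cost at most \(K/2\).
It runs in \(O(M)\) time.
\end{lemma}
\begin{proof}
The initial span is less than \(N\le R^{k^2}\), so the recursion has at most \(k\) levels.
Hence \(r\le4A^k\) throughout.
Since \(4r\le K/100\), all thresholds used are admissible, and the final cost is at most \(60A^k\le K/2\).
If \(u\) and \(z\) are within \(\theta\) of each other, then Lemmas~\ref{lem:portal} and~\ref{lem:occ-correct} supply pairs that join up.
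This condition holds in every recursive call, so only the initial call can fail, and only when \(\hat P\) and \(\hat Q\) are not within \(4\).

At each level of the recursion, the patterns contain \(O(N)\) portals in total.
By Lemma~\ref{lem:occ-time}, the calls to \(\Occ\), the table, the sweeps, and the preprocessing of Section~\ref{sec:cuts} take time
\[
NR^{4k}(K\log n)^{O(k^2)}=N^{1+4/k}(K\log n)^{O(k^2)}.
\]
We have \(N=O(K^2n^{1-8/k}\log n)\), so this is at most \(n^{1-4/k}(K\log n)^{O(k^2)}\).
By~\eqref{eq:small}, it is \(O(n)\).
The direct couplings take \(O(K)\) time per portal and constant time per hub or standard ramp, for a total of \(O(M+KN)=O(M)\).
\end{proof}

Lemmas~\ref{lem:walks} and~\ref{lem:couple} together give the decision procedure.

\begin{lemma}
\label{lem:decision}
Let \(\delta>0\), and let \(k\) be an integer with \(16\le k\le\log\log n/(2\log\log\log n)\).
In \(O(n\log n)\) expected time, we can either find a correspondence between \(P\) and \(Q\) of cost \(n^{O(1/k)}\delta\) or correctly report that \(\FD(P,Q)>\delta\).
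If \(D/\delta\le n^{O(1)}\), then \(O(nk\log k)\) expected time suffices.
\end{lemma}

\section{The Approximation Algorithm}
\label{sec:approximation}

Given \(\eps\), choose \(k=\Theta(1/\eps)\) so that the cost in Lemma~\ref{lem:decision} is \(O(n^{\eps/2})\delta\).
This \(k\) is admissible when \(\eps\) is at least a sufficiently large constant times \(\log\log\log n/\log\log n\).
If \(n\) is below the constant required for~\eqref{eq:small}, we use the exact algorithm~\cite{AG}.

We first find a value \(U\) with \(\FD(P,Q)\le U\le n^{O(1)}\FD(P,Q)\).
In general, we run the algorithm of Colombe and Fox~\cite{CF} with \(\alpha=n\).
It finds a correspondence of cost \(O(n)\cdot\FD(P,Q)\) in \(O(n\log n)\) time.
We let \(U\) be its cost, and return it at once if \(U=0\).
If we are promised that \(D\le n^{O(1)}\FD(P,Q)\), we take \(U=D\) instead.

Polynomially bounded integer coordinates give this promise unless the distance is zero.
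Indeed, the Euclidean Fr\'echet distance is the distance between two vertices, the distance from a vertex to an edge, or the common distance from two distinct vertex points to a point on an edge~\cite{AG}.
For such coordinates, each nonzero value of these kinds is at least \(n^{-O(1)}\).
We detect distance zero in linear time by deleting repeated vertices, merging consecutive edges with the same direction, and comparing the resulting lists.
If the lists agree, parameterizing both chains by arc length gives a correspondence of cost zero.

Now consider the values \(\delta_i=U/n^{i\eps/2}\) for \(0\le i\le q\), where \(q=O(1/\eps)\) is large enough that \(\delta_q\le\FD(P,Q)\).
The decision procedure succeeds for \(\delta_0\).
If it succeeds for \(\delta_q\), we return that correspondence.
Otherwise, binary search finds an index \(i\) for which the run on \(\delta_i\) succeeded and the run on \(\delta_{i+1}\) failed.
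This does not require the answers to be monotone.
We return the correspondence found for \(\delta_i\).

\begin{theorem}
\label{thm:main}
For each fixed dimension \(d\) there is a constant \(c\) with the following property.
Let \(P\) and \(Q\) be polygonal chains in \(\R^d\) with at most \(n\) vertices each, and let
\[
c\,\frac{\log\log\log n}{\log\log n}\le\eps\le1 .
\]
We can compute a Fr\'echet correspondence of cost \(O(n^\eps)\cdot\FD(P,Q)\) in \(O(n\log n\log(2/\eps))\) expected time.
If the coordinates are integers of absolute value \(n^{O(1)}\), or if \(D\le n^{O(1)}\FD(P,Q)\), then \(O(n/\eps^2)\) expected time suffices.
\end{theorem}
\begin{proof}
A failure for \(\delta_{i+1}\) implies \(\delta_i<n^{\eps/2}\FD(P,Q)\).
So in either case the returned correspondence has cost \(O(n^\eps)\cdot\FD(P,Q)\).
The search makes \(O(\log(2/\eps))\) calls to the decision procedure.
When \(U=D\), all of them fall under the bounded case.
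The time bounds follow from Lemma~\ref{lem:decision}.
\end{proof}

The two ends of the range of \(\eps\) give the results stated in the introduction.
For fixed \(\eps\), the exact algorithm handles the finitely many sizes \(n\) that the theorem does not cover.

\begin{corollary}
For every fixed \(\eps>0\), an \(O(n^\eps)\)-approximate Fr\'echet correspondence can be computed in \(O(n\log n)\) expected time, and in \(O(n)\) expected time for polynomially bounded integer coordinates.
The ratio \(n^{O(\log\log\log n/\log\log n)}\) can be achieved in \(O(n\log n\log\log\log n)\) and \(O(n(\log\log n)^2)\) expected time, respectively.
\end{corollary}

\section{Conclusion}
\label{sec:conclusion}

We have shown that every fixed polynomial approximation ratio for the continuous Fr\'echet distance is attainable in \(O(n\log n)\) expected time, and in optimal linear expected time for polynomially bounded integer coordinates.
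The result is asymptotic, and its constants are very large.

The statement one would most like is a polylogarithmic ratio in linear time for arbitrary inputs.
We do not prove it, and we do not improve the constant ratios of~\cite{HWZ}.
Our ratio is limited by the doubly exponential growth of the factors \(A_j\), since the clipped band must be tall enough to contain every threshold used by the recursion.
The logarithmic factor in the time for real coordinates comes from the search tree of ticks and from the initial estimate \(U\).
Removing that factor, and choosing the band deterministically within the same time, also remain open.

\end{document}
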